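\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\adj}{adj}

\title{Learning Read-Once Determinants with\\ Optimal Query Complexity and Field Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A read-once determinant (ROD) is a polynomial $\det(A_0+A_1y_1+\dots+A_ny_n)$ in which $A_1,\dots,A_n$ have rank at most one. Aravind, Chatterjee, Ghosh, Gurjar, Raj and Saha (2026) showed that RODs can be properly learnt in randomized polynomial time over fields with more than $n^6$ elements. They proved the same for the black-box Principal Minor Assignment Problem (PMAP). We determine how many queries these two problems need, and how large the field has to be.

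Over any field with at least $100n^4$ elements, we solve both problems with $(1+o(1))n^2$ queries in $O(n^3)$ time. Over finite fields this number of queries is optimal, including the leading constant. The algorithm also runs in polylogarithmic parallel time. Over an arbitrary finite field $\F_q$, without queries to extension fields, we solve both problems in time $\poly(n,\log q)\,2^{O(n/q)}$, and $2^{\Omega(n/q)}$ queries are necessary. Polynomial-time learning is therefore possible exactly when $q=\Omega(n/\log n)$.

We also recover every dense matrix from its principal minor oracle in deterministic polynomial time, with no rank-one extension hypothesis. The algorithms reduce reconstruction to orienting the edges of a coloured complete graph. We do not obtain a deterministic polynomial-time learner for all RODs, which would require polynomial-size hitting sets for the class.
\end{abstract}

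\section{Introduction}
A proper learning algorithm for a class of arithmetic circuits evaluates an unknown polynomial of the class at points of its choice, and then outputs a circuit of the same class that computes it. This paper concerns the class of symbolic determinants whose variables have coefficient matrices of rank at most one. It has the same expressive power as determinants in which every variable occupies one entry \cite{GT20}. Following \cite{ACG26}, we call its members \emph{read-once determinants} (RODs).

\begin{problem}[Learning RODs]\label{p:rod}
A black box evaluates $f=\det(A_0+\sum_{i=1}^n A_iy_i)$ at points of $\F^n$. The matrices and their size are unknown, and $A_1,\dots,A_n$ have rank at most one. Find such a representation of $f$ by $n\times n$ matrices over $\F$.
\end{problem}

\noindent\textbf{Principal Minor Assignment Problem.}
Matrices $A$ and $B$ are \emph{principal minor equivalent} (PME) if $\det A[S]=\det B[S]$ for every index set $S$. In PMAP, an oracle returns $\det A[S]$ on input $S$, and the task is to find a matrix that is PME to $A$. The problem arises in learning determinantal point processes \cite{RKT15,BU24}. Its black-box version has a stronger oracle. Throughout, $Y=\diag(y_1,\dots,y_n)$.

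\begin{problem}[Black-box PMAP]\label{p:pmap}
A black box evaluates $f=\det(A+Y)$ at points of $\F^n$, for an unknown $A\in\F^{n\times n}$. Find $A'\in\F^{n\times n}$ with $f=\det(A'+Y)$.
\end{problem}

The main theorem of Aravind et al.\ \cite[Theorem 1.1]{ACG26} solves both problems in randomized polynomial time when $|\F|>n^6$. Their algorithm reads $\Theta(n^4)$ principal minors of an auxiliary matrix, although the answer has only about $n^2$ parameters. We close this gap, and we replace $n^6$ by the true threshold.

\subsection{Our results}
Queries, field operations and comparisons of field elements have unit cost. As in \cite{ACG26}, we assume a routine for solving quadratic equations whose roots lie in $\F$, and we count a call as one step. Theorem~\ref{t:small} does not need this assumption.

\begin{theorem}[Main theorem]\label{t:main}
Let $n\ge2$ and $|\F|\ge100n^4$.
\begin{enumerate}
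\item A randomized algorithm solves Problems \ref{p:rod} and \ref{p:pmap}, with probability at least $3/4$, using $n^2+O(n^2/\sqrt{\log n})$ queries and $O(n^3)$ time.
\item Its queries are made in three rounds, and it can be run in polylogarithmic time on $\poly(n)$ processors.
\item If $\F$ is finite, any algorithm that solves either problem with probability at least $2/3$ needs $n^2-O(n^2/\log n)$ queries.
\end{enumerate}
\end{theorem}

\begin{theorem}[All finite fields]\label{t:small}
Let $n\ge2$ and let $q$ be any prime power. Over $\F_q$, a randomized algorithm solves Problems \ref{p:rod} and \ref{p:pmap}, with probability at least $3/4$, in time $\poly(n,\log q)\,2^{O(n/q)}$. Any algorithm that solves either problem with probability at least $2/3$ needs $\frac13e^{(n-1)/q}$ queries.
\end{theorem}

The two theorems together cover every field. The second rests on a result for the weaker oracle. Call $A$ \emph{rooted at $r$} if $A_{ri}A_{ir}\ne0$ for all $i\ne r$. A \emph{dense} matrix, that is, one with no zero entry off the diagonal, is rooted at every index.

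\begin{theorem}[PMAP for rooted matrices]\label{t:rooted}
Over any field, a deterministic polynomial-time algorithm solves PMAP for every rooted matrix. For unrestricted $n\times n$ matrices with $n\ge2$, success probability $2/3$ requires $(2^n-1)/3$ principal minor queries.
\end{theorem}

\noindent\emph{Remarks.}
\begin{enumerate}
\item Theorem 1.4 of \cite{ACG26} handles dense matrices that also have the \emph{rank-one extension} property. Theorem~\ref{t:rooted} removes that property and needs density in only one row and column. It queries minors of large order, which is unavoidable by \cite[Appendix B]{ACG26}.
\item Polynomial-time PMAP for arbitrary matrices is listed as open in \cite{ACG26}. The lower bound in Theorem~\ref{t:rooted} is a simple observation that rules it out.
\item Our results do not improve the quasi-polynomial \emph{deterministic} bound of \cite{ACG26} for general RODs. Section~\ref{s:det} identifies the remaining obstacle.
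\end{enumerate}

\subsection{Proof ideas}
\noindent\textbf{Step 1: Reduction to an orientation problem.}
Near a point where $f$ is nonzero, the values of $f$ are principal minors of a matrix. For a suitable point, the diagonal blocks of this matrix are rooted. Normalizing the row and column of a root leaves a matrix $M$, and about $n^2$ queries reveal every unordered pair $\{m_{ij},m_{ji}\}$. We view this pair as the colour of the edge $ij$. What remains is to decide which of its two values is $m_{ij}$.

\smallskip\noindent\textbf{Step 2: Orienting the edges at a random point.}
At a random point, two entries of $M$ agree only when they agree as functions of the point. Differentiating such an identity gives strong constraints on the colouring. Under these constraints, the modular decomposition of $M$ can be read off from the colours. Inside each prime piece, all orientations are tied together by a spanning tree of triangles that is known in advance. One query resolves about $\sqrt{\log n}$ of these triangles.

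\smallskip\noindent\textbf{Step 3: Arbitrary points and small fields.}
Without the constraints of Step 2, we grow a prime submatrix by one or two indices at a time, with only polynomially many candidates at each step. This proves Theorem~\ref{t:rooted}. Over a small field, even a point with rooted blocks may not exist. A laminarity argument shows that one exists with only $O(n/q)$ coordinates outside $\F_q$. Queries near it can be simulated by interpolation.

\subsection{Comparison with previous works}
Inverting a diagonal shift to make a matrix dense goes back to Hartfiel and Loewy \cite{HL84}. Its use in learning, and the quadratic equations that give two candidates for each entry, are from \cite{ACG26}. In place of their cut-finding algorithm we use modular decomposition \cite{Gal67,ER90a}.

The connection between modules and principal minors was developed for skew-symmetric and tournament matrices by Boussa\"iri and coauthors \cite{BC16,BCCL21}. Lemma~\ref{l:links} is modelled on Gallai's analysis of transitive orientations \cite{Gal67}. Lemma~\ref{l:maximal} is a form of the extension lemma of Ehrenfeucht and Rozenberg \cite{ER90b}. Theorems \ref{t:small} and \ref{t:rooted} also use the results on PME of Loewy \cite{Loe86} and of Chatterjee, Ghosh, Gurjar and Raj \cite{CGGR25}. The proof of Theorem~\ref{t:main} does not.

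\subsection{Other related works}
Quadratically many principal minors suffice for symmetric and magnitude-symmetric matrices \cite{RKT15,BU24}. Randomized sequential and parallel learning algorithms for read-once formulas appear in \cite{BHH95,BC98}. The field size $n/\log n$ already occurs there in lower bounds. The polynomials $\Delta_{ab}$ of Section~\ref{s:red} were used to study principal minors in \cite{AV21}.

\section{Preliminaries}
We write $S+x$ for $S\cup\{x\}$ and $S-x$ for $S\setminus\{x\}$. The indicator vector of $S$ is $\one_S$, and $J$ is an all-ones matrix. The Polynomial Identity Lemma says that a nonzero polynomial of degree $\delta$ vanishes at a uniform point of $\Sigma^n$ with probability at most $\delta/|\Sigma|$.

\subsection{Types and modules}
Let $M=(m_{ij})$ be indexed by a set $V$. An \emph{edge} $ij$ is an unordered pair of distinct indices, and its \emph{type} is the set $s_{ij}=\{m_{ij},m_{ji}\}$. The edge is \emph{symmetric} if $m_{ij}=m_{ji}$ and \emph{asymmetric} otherwise. \emph{Reversing} it exchanges $m_{ij}$ and $m_{ji}$.

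An index $k$ \emph{distinguishes} two other indices $i,j$ if $(m_{ik},m_{ki})\ne(m_{jk},m_{kj})$. A set $X\subseteq V$ is a \emph{module of $M$} if no index outside $X$ distinguishes two members of $X$. It is a \emph{module of $s$} if $s_{ik}=s_{jk}$ for all $i,j\in X$ and $k\notin X$. Every module of $M$ is a module of $s$. A module is \emph{nontrivial} if $2\le|X|<|V|$. We call $M$, or $s$, \emph{prime} if $|V|\ge3$ and it has no nontrivial module.

\begin{fact}[\cite{Gal67,ER90a}]\label{f:dec}
If $|V|\ge2$, one of the following holds.
\begin{enumerate}
\item[(D)] For some type $\psi$, the graph formed by the edges of all other types is disconnected. We call its components the \emph{parts}.
\item[(P)] The maximal proper modules of $s$, which we call the \emph{parts}, partition $V$. The restriction of $s$ to one representative from each part is prime.
\end{enumerate}
\end{fact}

Applying this recursively to the parts gives the \emph{decomposition tree} of $s$. Once the types are sorted, the tree can be computed in $O(|V|^2)$ time \cite{McC95}.

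\begin{fact}[\cite{ER90b}]\label{f:her}
A prime matrix with at least five indices has a prime principal submatrix with one or two fewer indices.
\end{fact}

\subsection{Equivalence}
For $S\subseteq V$ define
\[
P_M(S)=\det(M[S]+zJ)=\det M[S]+z\,\one^T\adj(M[S])\one\in\F[z].
\]
We say that $M$ and $N$ are \emph{equivalent}, written $M\sim N$, if $P_M(S)=P_N(S)$ for all $S$. This holds exactly when the bordered matrices $\widehat M=\left(\begin{smallmatrix}0&\one^T\\ \one&M\end{smallmatrix}\right)$ and $\widehat N$ are PME. Clearly $M\sim M^T$.

The values of $P_M$ on singletons give the diagonal of $M$. On a pair we have
\[
P_M(\{i,j\})=m_{ii}m_{jj}-m_{ij}m_{ji}+z(m_{ii}+m_{jj}-m_{ij}-m_{ji}),
\]
so one quadratic equation gives $s_{ij}$. Hence equivalent matrices differ only by reversals of edges.

\begin{definition}
Asymmetric edges $ik$ and $jk$ are \emph{linked} if $s_{ij}\notin\{s_{ik},s_{jk}\}$. The \emph{link graph} has the asymmetric edges as vertices, with linked edges adjacent. It depends only on $s$.
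\end{definition}

\begin{lemma}\label{l:triple}
Let $M\sim N$ be indexed by $\{i,j,k\}$, and let $ik$ and $jk$ be asymmetric.
\begin{enumerate}
\item If $M$ and $N$ differ exactly on the edge $ik$, then $j$ does not distinguish $i$ and $k$.
\item If $ik$ and $jk$ are linked, then $N$ agrees with $M$ on both of them or on neither.
\end{enumerate}
\end{lemma}
\begin{proof}
Reversing $ik$ changes only the two $3$-cycle terms of $\det(M+zJ)$. The change is
\[
\pm(m_{ik}-m_{ki})\big[(m_{kj}+z)(m_{ji}+z)-(m_{ij}+z)(m_{jk}+z)\big].
\]
This vanishes and $m_{kj}\ne m_{jk}$, so $m_{kj}=m_{ij}$ and $m_{ji}=m_{jk}$. This proves the first item.

For the second, suppose exactly one of $ik,jk$ is reversed. Replacing $N$ by $N^T$ if necessary, we may assume that $ij$ is unchanged. The first item then gives $s_{ij}=s_{jk}$ or $s_{ij}=s_{ik}$, a contradiction.
\end{proof}

The next lemma is a version of the decomposition lemma in \cite{ACG26}.

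\begin{lemma}[Substitution]\label{l:sub}
Let $X$ be a module of both $M$ and $N$, and let $x\in X$. If $M[X]\sim N[X]$ and $M[(V\setminus X)+x]\sim N[(V\setminus X)+x]$, then $M\sim N$.
\end{lemma}
\begin{proof}
Let $\emptyset\ne S_1\subseteq X$ and $S_2\subseteq V\setminus X$. Write $P=P_M$, and let $P'(S_1)$ be the coefficient of $z$ in $P(S_1)$. It suffices to show that
\[
P(S_1\cup S_2)=P(S_1)P(S_2)-P'(S_1)\big(P(\{x\})P(S_2)-P(S_2+x)\big).
\]
This is a polynomial identity in the entries, so we may assume $P(S_2)\ne0$. The off-diagonal blocks of $M[S_1\cup S_2]+zJ$ have the form $\one\rho^T$ and $\kappa\one^T$. Put $\theta=\rho^T(M[S_2]+zJ)^{-1}\kappa$. Taking a Schur complement gives $P(S_1\cup S_2)=P(S_2)\big(P(S_1)-\theta P'(S_1)\big)$. The case $S_1=\{x\}$ determines $\theta$, and the identity follows.
\end{proof}

Repeated application gives the following. Suppose that $V$ is partitioned into common modules of $M$ and $N$. If the matrices are equivalent on each module and on a set of representatives, then $M\sim N$.

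An index $k$ distinguishes $i,j$ while $s_{ik}=s_{jk}$ precisely when $m_{ik}=m_{kj}\ne m_{ki}=m_{jk}$. Call $M$ \emph{transitive} if this always implies $m_{ij}=m_{ik}$ and $m_{ji}=m_{ki}$. Thus, in a transitive matrix, $k$ does not distinguish $i,j$ whenever $s_{ik}=s_{jk}\ne s_{ij}$.

\begin{lemma}\label{l:deg}
Let $M$ be transitive, and suppose (D) holds with $\psi=\{\alpha,\beta\}$. Then the parts are modules of $M$. For a set $R$ of representatives, listed in any order, $M[R]$ is equivalent to the matrix with the same diagonal, $\alpha$ above it and $\beta$ below it.
\end{lemma}
\begin{proof}
No index outside a part distinguishes the ends of an edge of type other than $\psi$ inside that part. These edges connect the part, so it is a module.

The last assertion is trivial if $\alpha=\beta$. Otherwise, transitivity makes the relation $m_{ij}=\alpha$ a linear order on $R$. Two consecutive elements form a module, so exchanging them preserves equivalence by Lemma~\ref{l:sub}. Such exchanges produce every order.
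\end{proof}

\subsection{Known results on principal minor equivalence}
A matrix is \emph{irreducible} if the digraph of its nonzero off-diagonal entries is strongly connected. A \emph{cut} of $A$ is a set $X$ such that $|X|,|\overline X|\ge2$ and both $A[X,\overline X]$ and $A[\overline X,X]$ have rank at most one. Two matrices are \emph{diagonally similar} if they are conjugate by a diagonal matrix.

\begin{fact}\label{f:pme}
The following hold over every field.
\begin{enumerate}
\item \emph{\cite[Theorem 1]{Loe86}} If $A$ is irreducible, has order at least $4$ and has no cut, then every matrix PME to $A$ is diagonally similar to $A$ or $A^T$.
\item \emph{\cite[Theorem 1.2]{CGGR25}} PME of two given matrices is decidable in deterministic polynomial time.
\item \emph{\cite[Lemma 2.1]{ACG26}} Two matrices are PME if and only if their irreducible blocks have the same index sets and are pairwise PME.
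\item \emph{\cite[Theorem 1.1]{CGGR25}} If irreducible matrices $A$ and $B$ are PME, then $B$ is diagonally similar to a matrix obtained from $A$ by cut-transposes and possibly a transposition.
\end{enumerate}
\end{fact}

A \emph{cut-transpose} replaces $\left(\begin{smallmatrix}A_1&ab^T\\ ce^T&A_2\end{smallmatrix}\right)$ by $\left(\begin{smallmatrix}A_1&ac^T\\ be^T&A_2^T\end{smallmatrix}\right)$, where $a,b,c,e$ are vectors. We need only that it can be carried out within the field generated by the entries.

\begin{lemma}\label{l:rigid}
If $M$ is prime and $N\sim M$, then $N=M$ or $N=M^T$.
\end{lemma}
\begin{proof}
The matrix $\widehat M$ is irreducible. Its cuts avoiding the border index are exactly the nontrivial modules of $M$, so it has no cut. By Fact~\ref{f:pme}(1), $\widehat N$ is diagonally similar to $\widehat M$ or $\widehat M^T$. The border of ones forces the diagonal matrix to be scalar.
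\end{proof}

\section{Learning RODs to PMAP for Rooted Matrices}\label{s:red}

\subsection{From values of the polynomial to principal minors}
Let $f=\det\mathcal A(y)\ne0$, where $\mathcal A(y)=A_0+\sum_i y_iu_iv_i^T$. Every ROD is multilinear. Define an $n\times n$ matrix $G$ of rational functions by $G_{ab}=v_a^T\mathcal A(y)^{-1}u_b$. The identity $\det(I+BC)=\det(I+CB)$ and the Sherman--Morrison formula give
\begin{align}
f(y+w)&=f(y)\det\big(I+G(y)\diag(w)\big),\label{e:shift}\\
G_{ab}(y+te_j)&=G_{ab}(y)-\frac{t\,G_{aj}(y)G_{jb}(y)}{1+tG_{jj}(y)}.\label{e:update}
\end{align}
The polynomial $g_{ab}=fG_{ab}=-\det\left(\begin{smallmatrix}\mathcal A&u_b\\ v_a^T&0\end{smallmatrix}\right)$ is again an ROD. For $a\ne b$, equation \eqref{e:shift} shows that
\[
\Delta_{ab}:=g_{ab}\,g_{ba}=f(y+e_a)f(y+e_b)-f(y)f(y+e_a+e_b),
\]
so $\Delta_{ab}$ can be evaluated with four queries.

By \eqref{e:update}, $G_{ab}=0$ implies $G_{aj}G_{jb}=0$ for all $j$. The relation $G_{ab}\ne0$ is therefore transitive. Consequently the relation ``$a=b$ or $\Delta_{ab}\ne0$'' partitions $[n]$ into \emph{blocks}, and $G$ is block triangular when the blocks are suitably ordered. The \emph{root} of a block is its least element.

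A point $d$, possibly over an extension of $\F$, is \emph{good} if $f(d)\ne0$ and $\Delta_{ri}(d)\ne0$ for every root $r$ and every other $i$ in the block of $r$.

\begin{lemma}\label{l:red}
Let $f(d)\ne0$, and put $D=\diag(d)$ and $K=I+G(d)$.
\begin{enumerate}
\item For all $S$, $\det K[S]=f(d+\one_S)/f(d)$.
\item $K$ is PME to the direct sum of the matrices $K[C]$ over the blocks $C$. If $d$ is good, each $K[C]$ is rooted at the root of $C$.
\item If $K'$ is PME to $K$ and $B=K'-I$, then $f=f(d)\det(I+B(Y-D))$. If moreover $y_1\cdots y_n$ has coefficient $1$ in $f$, then $B$ is invertible and $f=\det(B^{-1}-D+Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item is \eqref{e:shift}, and the second follows from block triangularity. In the third, $f$ and $f(d)\det(I+B(Y-D))$ are multilinear and agree on $d+\{0,1\}^n$, so they are equal. The coefficient of $y_1\cdots y_n$ is $f(d)\det B$, which gives the last assertion.
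\end{proof}

The coefficient matrix of $y_i$ in $I+B(Y-D)$ has only one nonzero column at most, and $f(d)$ can be absorbed into a row. So the third item solves both problems, once $K'$ is known.

\subsection{Normalizing a rooted matrix}\label{s:norm}
Let $K$ be rooted at $r$, and let $V$ consist of its other indices. For $i,j\in V$ put
\[
c_i=K_{ri}K_{ir},\qquad m_{ij}=\frac{K_{ij}}{K_{ir}K_{rj}}.
\]
We call $M=(m_{ij})$ the \emph{normalization} of $K$. The numbers $K_{rr}$ and $c_i$ are determined by principal minors of order at most two. For $S\subseteq V$, scaling rows and columns gives
\[
\det K[S]=\det M[S]\prod_{i\in S}c_i,\qquad
\det K[S+r]=\big(K_{rr}\det M[S]-\one^T\adj(M[S])\one\big)\prod_{i\in S}c_i .
\]
Thus these two minors determine $P_M(S)$, and conversely.

Given a matrix $N$ indexed by a subset $S$ of $V$, define $K_N$ on $S+r$ by
\[
(K_N)_{rr}=K_{rr},\qquad (K_N)_{ri}=1,\qquad (K_N)_{ir}=c_i,\qquad (K_N)_{ij}=c_iN_{ij}.
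\]
Then $K_N$ is PME to $K[S+r]$ if and only if $N\sim M[S]$. It remains to find a matrix equivalent to $M$ from the values of $P_M$.

\section{Learning with Optimal Query Complexity: Proof of Theorem~\ref{t:main}}

\subsection{A random point gives property $\cG$}
\begin{definition}[Property $\cG$]
A matrix $M$ has \emph{property $\cG$} if the following holds. Whenever edges $ab$ and $a'b'$ share an index and $m_{ab}=m_{a'b'}=\mu$, every index $l$ satisfies
\begin{equation}\label{e:G}
(\mu-m_{al})(\mu-m_{lb})=(\mu-m_{a'l})(\mu-m_{lb'}).
\end{equation}
The case $(a',b')=(b,a)$ is included.
\end{definition}

A diagonal entry occurs in \eqref{e:G} only when the other factor on its side is zero, so the diagonal plays no role. The property passes to principal submatrices and to the transpose.

\begin{lemma}\label{l:random}
Let $f\ne0$ be an ROD, let $\Sigma\subseteq\F$ have size $100n^4$, and choose $d\in\Sigma^n$ uniformly. With probability at least $0.92$, the polynomial $f$ and all nonzero $\Delta_{ab}$ are nonzero at $d$, and the normalization of every block of $I+G(d)$ has property $\cG$.
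\end{lemma}
\begin{proof}
For non-root indices $a,b$ in the block of $r$, put $\mu_{ab}=G_{ab}/(G_{ar}G_{rb})$. The off-diagonal entries of the normalization are $m_{ab}=\mu_{ab}(d)$. Up to factors $f$, $g_{ir}$ and $g_{ri}$, the difference $\mu_{ab}-\mu_{a'b'}$ equals
\[
g_{ab}\,g_{a'r}\,g_{rb'}-g_{a'b'}\,g_{ar}\,g_{rb},
\]
which has degree at most $3n$. At most $2n^3$ pairs $\{(a,b),(a',b')\}$ share an index. Multiply $f$, the nonzero $\Delta_{ab}$, and the nonzero polynomials arising from these pairs. The product has degree at most $n+n^3+6n^4\le8n^4$, so it is nonzero at $d$ with probability at least $0.92$. Assume that it is.

If now $m_{ab}=m_{a'b'}$ for edges sharing an index, then $\mu_{ab}=\mu_{a'b'}$ as rational functions. By \eqref{e:update}, $\partial G_{ab}/\partial y_l=-G_{al}G_{lb}$. The quotient rule gives, for a non-root index $l$ of the block,
\[
\frac{\partial\mu_{ab}}{\partial y_l}
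=G_{rl}G_{lr}\big[\mu_{ab}(\mu_{al}+\mu_{lb})-\mu_{al}\mu_{lb}\big]
=G_{rl}G_{lr}\big[\mu_{ab}^2-(\mu_{ab}-\mu_{al})(\mu_{ab}-\mu_{lb})\big].
\]
Equate the derivatives of $\mu_{ab}$ and $\mu_{a'b'}$ at $d$. Since $G_{rl}(d)G_{lr}(d)\ne0$, we obtain \eqref{e:G}.
\end{proof}

\subsection{Structure of matrices with property $\cG$}
\begin{lemma}\label{l:local}
Let $M$ have property $\cG$, and let $i,j,k,l$ denote distinct indices.
\begin{enumerate}
\item[(a)] $M$ is transitive.
\item[(b)] If $ij$ is asymmetric and $ik,jk$ are symmetric, then $s_{ik}=s_{jk}$.
\item[(c)] If $m_{ik}=m_{jk}$, then $m_{il}=m_{jl}$ or $m_{lk}=m_{ik}$. The same holds for $M^T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose $m_{ik}=m_{kj}=\alpha\ne\beta=m_{ki}=m_{jk}$. Apply \eqref{e:G} to $(i,k)$ and $(k,j)$ with the index $j$. This gives $(\alpha-m_{ij})(\alpha-\beta)=0$, so $m_{ij}=\alpha$. Exchanging $i$ and $j$ gives $m_{ji}=\beta$.

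(b) Apply \eqref{e:G} to $(i,k)$ and $(k,i)$ with the index $j$. This gives $(m_{ik}-m_{jk})(m_{ij}-m_{ji})=0$.

(c) Apply \eqref{e:G} to $(i,k)$ and $(j,k)$ with the index $l$. This gives $(m_{il}-m_{jl})(m_{ik}-m_{lk})=0$.
\end{proof}

\begin{lemma}\label{l:parts}
If $M$ has property $\cG$ and (P) holds, then every part is a module of $M$.
\end{lemma}
\begin{proof}
Let $X$ be a part and let $i,j\in X$. Suppose that the set $Z$ of indices outside $X$ that distinguish $i,j$ is nonempty. Each $k\in Z$ has $s_{ik}=s_{jk}$, and hence both $m_{ik}\ne m_{jk}$ and $m_{ki}\ne m_{kj}$.

An index $l\notin X\cup Z$ has $m_{il}=m_{jl}$ and $m_{li}=m_{lj}$. Lemma~\ref{l:local}(c), with $k$ and $l$ exchanged, yields $s_{kl}=s_{il}$ for every $k\in Z$. So $X\cup Z$ is a module of $s$, and it equals $V$ by the maximality of $X$.

By transitivity, $s_{ik}=s_{ij}$ for all $k\in Z$. Thus all edges leaving $X$ have the same type. The representatives of the other parts then form a nontrivial module of $s$ restricted to the representatives, contrary to (P).
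\end{proof}

\begin{lemma}\label{l:links}
If $M$ has property $\cG$ and $s$ is prime, then the link graph has at most one component.
\end{lemma}
\begin{proof}
Let $\Phi$ be a component, regarded as a set of edges. We first observe that
\begin{equation}\label{e:obs}
ij\in\Phi\ \text{ and }\ s_{ik}\ne s_{jk}\quad\Longrightarrow\quad ik\in\Phi\ \text{ or }\ jk\in\Phi.
\end{equation}
Indeed, if $ik$ or $jk$ has the type of $ij$, then that edge is linked to $ij$. Otherwise the three types are distinct. One of $ik,jk$ is then asymmetric by Lemma~\ref{l:local}(b), and it is linked to $ij$.

The edges of $\Phi$ form a connected graph on the set of their endpoints. By \eqref{e:obs}, this set is a module of $s$. As $s$ is prime, \emph{every index is an endpoint of an edge of $\Phi$.}

Call $k\notin\{i,j\}$ an \emph{apex} of $ij\in\Phi$ if $ik$ and $jk$ are asymmetric and lie outside $\Phi$. We claim that $k$ is then an apex of every edge linked to $ij$. By symmetry, consider such an edge $il\in\Phi$, so that $s_{jl}\notin\{s_{ij},s_{il}\}$ and $l\ne k$. By \eqref{e:obs}, $ik$ and $jk$ have a common type $\psi$. Since $il$ and $ik$ are not linked, $s_{kl}\in\{\psi,s_{il}\}$. In particular $kl$ is asymmetric, and it remains to show that $kl\notin\Phi$.

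Suppose that $kl\in\Phi$. We determine the remaining types one by one.
\begin{itemize}
\item The edges $kl,kj$ are not linked, so $s_{jl}\in\{s_{kl},\psi\}\subseteq\{s_{il},\psi\}$. Hence $s_{jl}=\psi$, and $\psi\notin\{s_{ij},s_{il}\}$.
\item The edges $kl,ki$ are not linked, so $s_{kl}=s_{il}$. Call this type $\varphi$; it differs from $\psi$.
\item The edges $jl,jk$ are therefore linked, so $jl\notin\Phi$. Thus $jl,il$ are not linked, which forces $s_{ij}=\varphi$.
\end{itemize}
So $ik,kj,jl$ have type $\psi$, while $ji,il,lk$ have type $\varphi$. By transitivity, $k$ does not distinguish $i,j$, and $j$ does not distinguish $k,l$. Hence $m_{ik}=m_{jk}=m_{jl}=\alpha$ and $m_{ki}=m_{kj}=m_{lj}=\beta$, where $\psi=\{\alpha,\beta\}$. Lemma~\ref{l:local}(c) gives $\alpha\in\{m_{il},m_{lk}\}$ and $\beta\in\{m_{li},m_{kl}\}$. Thus $\alpha,\beta\in\varphi$. As $\alpha\ne\beta$, we get $\psi=\varphi$, a contradiction. This proves the claim.

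An apex of one edge of $\Phi$ is consequently an apex of all of them, and so is an endpoint of none. That is impossible, so \emph{no edge has an apex.}

Finally, let $\Psi\ne\Phi$ be another component. Take any index $i$, and edges $ij\in\Phi$ and $ik\in\Psi$. They are not linked, so $jk$ has one of their types and is asymmetric. If $jk\notin\Phi$, then $k$ is an apex of $ij$. If $jk\in\Phi$, then $j$ is an apex of $ik\in\Psi$. Both alternatives have been excluded.
\end{proof}

\subsection{The algorithm and its correctness}
Put $h=\max\{1,\lfloor\frac13\sqrt{\log_2n}\rfloor\}$, and let $\Sigma\subseteq\F$ have size $100n^4$.

\begin{algorithm}[ht]
\caption{Learning an ROD over a large field}\label{a:main}
\textbf{Input:} A black box for an $n$-variate ROD $f$.\\
\textbf{Output:} A representation of $f$ as in Lemma~\ref{l:red}(3).
\begin{algorithmic}[1]
\State Choose $d\in\Sigma^n$ uniformly. Query $f(d+\one_S)$ for all $|S|\le2$. If $f(d)=0$, output the zero polynomial. Otherwise find the blocks from the values $\Delta_{ab}(d)$.
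\State For each block, with root $r$, query $f(d+\one_{\{r,i,j\}})$ for all pairs $i,j$ of its other indices. Compute the diagonal and the types of its normalization $M$.
\State Compute the decomposition tree of $s$, and choose representatives $R$ at each node. At each node in case (P), take a spanning tree of the link graph of $s$ restricted to $R$. Each link in this tree involves a triple of indices.
\State Divide the triples of each block into batches of size $h$, the last possibly smaller. For each batch, with union $S$, query $f(d+w)$ at one uniform $w\in\Sigma^{S+r}$, extended by zeros. Among all matrices $N$ on $S$ with the known diagonal and types, find one with $\det(I+(K_N-I)\diag(w))=f(d+w)/f(d)$.
\State At each node, construct a matrix on $R$. In case (D), use Lemma~\ref{l:deg}. In case (P), orient one asymmetric edge arbitrarily, if there is one, and orient the rest along the spanning tree using Step 4.
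\State Let $M'$ be the matrix in which all parts are modules and whose submatrices on the sets $R$ are those of Step 5. Apply Lemma~\ref{l:red}(3) to the direct sum of the matrices $K_{M'}$.
\end{algorithmic}
\end{algorithm}

\noindent\textbf{Correctness.}
The case $f=0$ is clear. Otherwise, assume the conclusion of Lemma~\ref{l:random}. Then $d$ is good, and Steps 1 and 2 are correct by Section~\ref{s:red}. The spanning trees exist by Lemma~\ref{l:links}. Each edge lies within the set $R$ of at most one node, so there are at most $\binom n2$ triples.

A batch has at most $2^{\binom{3h}2}\le8\sqrt n$ candidates $N$, and $M[S]$ is one of them. The true candidate passes the test by \eqref{e:shift}. If $N\not\sim M[S]$, the two sides of the test are different polynomials in $w$, as their values on $\{0,1\}^{S+r}$ show. Their degree is at most $3h+1\le4\sqrt n$. The probability that any batch accepts an inequivalent candidate is therefore at most
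\[
\frac{n^2}{2}\cdot\frac{8\sqrt n\cdot4\sqrt n}{100n^4}\le0.08 .
\]

Assume that this does not happen. By Lemma~\ref{l:triple}(2), each link tells us the orientation of one of its edges relative to the other. At a node in case (P), Step 5 thus constructs $M[R]$ or its transpose. At a node in case (D), it constructs a matrix equivalent to $M[R]$. In both cases the parts are modules of the restriction of $M$ to the node, by Lemmas \ref{l:deg} and \ref{l:parts}. Induction from the leaves, using Lemma~\ref{l:sub}, gives $M'\sim M$. The output is correct by Lemma~\ref{l:red}, with total probability at least $0.84$.

\smallskip\noindent\textbf{Query and time complexity.}
Steps 1 and 2 make at most $1+n+\binom n2+\binom{n-1}2=n^2-n+2$ queries. Step 4 makes at most $\binom n2/h+n$. Building the link graphs takes $O(\sum|R|^3)=O(n^3)$ time, since $\sum|R|\le2n$. Testing the candidates takes $O(n^{2.5}h^3)$ time. Writing down the queries and the output, and inverting one matrix, take $O(n^3)$ time.

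\smallskip\noindent\textbf{Parallel implementation.}
Steps 1, 2 and 4 are the three rounds of queries. Determinants, inverses, reachability, spanning trees and parities along tree paths can all be computed in polylogarithmic time on polynomially many processors. It remains to compute the decomposition tree.

The least module of $s$ containing $i$ and $j$ consists of $i$ and all indices reachable from $j$, avoiding $i$, by steps $u\to v$ with $s_{uv}\ne s_{iv}$. Consider the smallest node containing $i$ and $j$. In case (P) this module is the whole node. In case (D) it is the union of the two parts containing $i$ and $j$. Join two of these modules if they intersect and neither contains the other. The unions of the connected components of this graph are exactly the internal nodes of the tree. This proves items 1 and 2 of Theorem~\ref{t:main}.

\subsection{The lower bound}
Let $\F=\F_q$. Consider the matrices $A$ that are rooted at $1$ and have $A_{1i}=1$ for all $i\ne1$. There are at least $(q-1)^{n^2-n+1}$ of them. The polynomial $\det(A+Y)$ determines $A_{11}$, the numbers $c_i$, and the diagonal and types of the normalization. Hence at most $2^{n^2/2}$ of these matrices give the same polynomial.

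Once its coins are fixed, an algorithm making at most $Q$ queries has at most $q^Q$ outputs. Success with probability $2/3$ on every input therefore requires
\[
q^Q\ge\tfrac23(q-1)^{n^2-n+1}2^{-n^2/2}.
\]
This gives $Q\ge n^2-O(n+n^2/\log q)$, which completes the proof of Theorem~\ref{t:main}.\qed

\section{PMAP for Rooted Matrices: Proof of Theorem~\ref{t:rooted}}\label{s:rooted}
A root can be found from the minors of order at most two. By Section~\ref{s:norm}, we may then assume an oracle for $P_M$, where $M$ is an arbitrary matrix. To \emph{solve} a set $S$ means to find a matrix equivalent to $M[S]$. Sets of size at most four are solved by trying all orientations. By Lemma~\ref{l:rigid}, a solution for $S$ tells us which principal submatrices of $M[S]$ are prime.

\subsection{Extending a prime submatrix}
\begin{lemma}\label{l:select}
Given a list of matrices on $S$, at least one of which is equivalent to $M[S]$, we can solve $S$ in time polynomial in $|S|$ and the length of the list.
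\end{lemma}
\begin{proof}
Take two candidates, and test them for equivalence by applying Fact~\ref{f:pme}(2) to the bordered matrices. If they are equivalent, discard one. Otherwise, delete indices one at a time for as long as the two submatrices remain inequivalent. On the final set $S'$, the values of $P$ agree on all proper subsets, so they differ on $S'$. Query $P_M(S')$ and discard a candidate that has the wrong value. The list always retains a solution, so we repeat until one candidate is left.
\end{proof}

\begin{lemma}\label{l:extend}
Given a solution for a set $T$ with $M[T]$ prime, and indices $x,y\notin T$, possibly equal, we can solve $T+x+y$ in polynomial time.
\end{lemma}
\begin{proof}
The oracles for $M$ and $M^T$ coincide. By Lemma~\ref{l:rigid} we may thus assume that the given solution is $M[T]$ itself. Let $L_x$ be the list of its extensions to $T+x$ that agree with the oracle on all sets of size at most three. This list contains $M[T+x]$.

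Let $xi$ and $xj$ be asymmetric, with $i,j\in T$. Suppose that for some orientation of $xj$, both orientations of $xi$ agree with the oracle on $\{x,i,j\}$. By Lemma~\ref{l:triple}(1), the entry in position $(x,j)$ is then $m_{ij}$. This is true for at most one orientation of $xj$. So no two edges at $x$ take all four joint orientations in $L_x$.

A family of binary strings of length $t$ in which no two coordinates take all four values has at most $t+1$ members \cite{Sau72}. Thus $|L_x|\le|T|+1$. The same bound holds for each subset of $T$, so $L_x$ can be generated by adding one edge at a time.

Combine the members of $L_x$ and $L_y$ with the orientations of $xy$. This gives at most $2(|T|+1)^2$ candidates, one of which is $M[T+x+y]$. Now apply Lemma~\ref{l:select}. If $x=y$, use $L_x$ alone.
\end{proof}

\begin{lemma}\label{l:maximal}
Let $T\subsetneq V$. Suppose that $M[T]$ is prime, but $M[T+x+y]$ is not prime for any $x,y\notin T$, equal or not. For $u\in T$, let $X_u$ consist of $u$ and all $x\notin T$ for which $M[T-u+x]$ is prime. Let $X_\infty$ consist of the indices in no $X_u$. Then the sets $X_u$ and $V\setminus X_\infty$ are modules of $M$, and one of them is nontrivial.
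\end{lemma}
\begin{proof}
Let $x\notin T$. A nontrivial module of $M[T+x]$ meets $T$ in a module of $M[T]$. It is therefore $T$ or some $\{u,x\}$.

If it is $T$, then each $M[T-u+x]$ has the nontrivial module $T-u$, so $x\in X_\infty$. If it is $\{u,x\}$, then $M[T-u+x]$ is a copy of $M[T]$ off the diagonal, so $x\in X_u$. In that case $x\notin X_{u'}$ for $u'\ne u$, because $\{u,x\}$ is a module of $M[T-u'+x]$. Thus the sets $X_u$ and $X_\infty$ partition $V$, and the class of $x$ records the unique nontrivial module of $M[T+x]$.

Let $x\in X_u-u$ and $y\notin X_u$. We show that $y$ does not distinguish $u$ and $x$. This is clear if $y\in T$. Otherwise take a nontrivial module $Z$ of $M[T+x+y]$. There are three cases.
\begin{itemize}
\item $Z\cap T=\emptyset$. Then $Z=\{x,y\}$, so $x$ and $y$ have the same class, a contradiction.
\item $T\subseteq Z$. Then $x\in Z$, because $x\notin X_\infty$. So $Z=T+x$, and the assertion follows.
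\item $Z\cap T=\{u'\}$. Then $Z\subseteq X_{u'}$. Either $Z=\{u,x\}$ and we are done, or $Z=\{u',y\}$ with $u'\ne u$. In the latter case $m_{xy}=m_{xu'}=m_{uu'}=m_{uy}$, and likewise $m_{yx}=m_{yu}$.
\end{itemize}
Hence each $X_u$ is a module. An index of $X_\infty$ also distinguishes no two members of $T$, so $V\setminus X_\infty$ is a module. It is nontrivial if $X_\infty\ne\emptyset$. If $X_\infty=\emptyset$, then some $X_u$ is nontrivial.
\end{proof}

\subsection{The algorithm and its correctness}
\begin{algorithm}[ht]
\caption{Solving an index set $W$ of an arbitrary matrix $M$}\label{a:rooted}
\textbf{Input:} An oracle for $P_M$ and a set $W\subseteq V$.\\
\textbf{Output:} A matrix equivalent to $M[W]$.
\begin{algorithmic}[1]
\State Solve all subsets of $W$ of size at most four. If $|W|\le4$, return the solution for $W$.
\State If none of these submatrices is prime, find the parts of $W$ in case (D). Solve them recursively, combine the solutions by Lemmas \ref{l:deg} and \ref{l:sub}, and return.
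\State Start from a set $T$ with $M[T]$ prime. Using Lemma~\ref{l:extend}, add one or two indices of $W$ to $T$ for as long as primality can be kept. If $T=W$, return its solution.
\State Find a nontrivial module $X$ of $M[W]$ by Lemma~\ref{l:maximal}, and pick $x\in X$. Solve $X$ and $(W\setminus X)+x$ recursively, and combine the solutions by Lemma~\ref{l:sub}.
\end{algorithmic}
\end{algorithm}

\noindent\textbf{Correctness.}
In Step 2, Fact~\ref{f:her} shows that $M[W]$ has no prime principal submatrix at all. Case (P) would provide one, so (D) holds. Moreover $M[W]$ is transitive. To see this, suppose that $m_{ik}=m_{kj}\ne m_{ki}=m_{jk}$. The submatrix on $\{i,j,k\}$ is not prime, and $\{i,j\}$ is not one of its modules. So $\{i,k\}$ or $\{j,k\}$ is a module, and either possibility gives $m_{ij}=m_{ik}$ and $m_{ji}=m_{ki}$. Lemma~\ref{l:deg} therefore applies.

In Step 4, the sets $X_u$ are determined by the solutions for the sets $T+x$ found in Step 3. Correctness follows by induction on $|W|$.

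\smallskip\noindent\textbf{Time complexity.}
Each call does polynomial work. Its subcalls are on smaller sets, and their values of $|W|-1$ sum to at most its own. Hence there are polynomially many calls.

\subsection{The lower bound}
Let $a_i$ and $b_i$ be affine functions of $y_i$. Place $a_i$ in position $(i,i)$ and $\pm b_i$ in position $(i,i+1\bmod n)$ of an otherwise zero matrix. Each variable is confined to one row. With suitable signs, this shows that
\begin{equation}\label{e:two}
\textstyle\prod_i a_i(y_i)+\prod_i b_i(y_i)\quad\text{is an ROD.}
\end{equation}
For $\emptyset\ne S\subseteq[n]$, apply Lemma~\ref{l:red}(1) at $d=0$ to $1+\prod_{i\in S}y_i\prod_{i\notin S}(1-y_i)$. We obtain a matrix $K_S$ whose principal minors all equal $1$, except that $\det K_S[S]=2$.

Suppose an algorithm makes at most $Q$ queries and succeeds with probability $2/3$. Its run on $K_S$ coincides with its run on $I$ unless the latter queries $S$. For a uniform $S$, that has probability at most $Q/(2^n-1)$. No output is correct for both matrices, so $Q/(2^n-1)\ge1/3$. This completes the proof of Theorem~\ref{t:rooted}.\qed

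\section{Learning over Small Fields: Proof of Theorem~\ref{t:small}}
For $q\ge100n^4$ we use Theorem~\ref{t:main}, with randomized root finding over $\F_q$. So let $q<100n^4$. Fix an extension $\E$ of $\F_q$ with $100n^3\le|\E|\le\poly(n)$. It can be constructed, and quadratic equations in it can be solved, by exhaustive search.

Suppose a point of $\E^n$ has its coordinates outside a set $U$ in $\F_q$. By multilinearity, $f$ can be evaluated there from $2^{|U|}$ queries in $\F_q^n$. We look for a good point with $U$ small.

\subsection{Fixing all but $O(n/q)$ variables}
Let $f\ne0$. An assignment of values in $\F_q$ to some of the variables is \emph{admissible} if it leaves $f$ nonzero, and leaves $\Delta_{ri}$ nonzero for every root $r$ and every other $i$ in its block. The empty assignment is admissible.

\begin{lemma}\label{l:fix}
Let $U$ index the free variables of an admissible assignment. If $(q-3)|U|>4n$, then the assignment remains admissible after setting $y_j=c$ for some $j\in U$ and $c\in\F_q$.
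\end{lemma}
\begin{proof}
Regard $f$, $G$ and $g_{ab}$ as functions of the free variables. We count the pairs $(j,c)$ that destroy admissibility. At most $|U|$ pairs make $f$ zero. For any other pair, the restriction $G^c$ of $G$ to $y_j=c$ is defined.

Fix a block $C$ with root $r$, and put
\[
X(j,c)=\{i\in C-r:\ G^c_{ri}=0\}.
\]
For fixed $j$ these sets are disjoint, because each $g_{ri}$ is nonzero and multilinear. Put $t=y_j-c$. Equation \eqref{e:update} gives $G_{aj}=G^c_{aj}/(1+tG^c_{jj})$ and $G_{ja}=G^c_{ja}/(1+tG^c_{jj})$ for every $a$. It also gives
\begin{equation}\label{e:factor}
G_{ri}=-t\,G_{rj}\,G^c_{ji}\qquad\text{for }i\in X(j,c).
\end{equation}
Since $G_{ri}\ne0$, these formulas show that a nonempty $X(j,c)$ has $j\in C-r$ and $j\notin X(j,c)$.

Now let $X=X(j,c)$ and $X'=X(j',c')$ be nonempty, with $j\ne j'$. We claim that
\begin{equation}\label{e:nest}
j'\notin X\ \text{ and }\ (X+j)\cap X'\ne\emptyset\quad\Longrightarrow\quad X+j\subseteq X'.
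\end{equation}
Let $i\in X$. Then $G^c_{ri}=0$, whereas $G^c_{rj'}\ne0$ because $j'\notin X$. Applying \eqref{e:update} to $G^c$ in direction $j'$ gives $G^c_{j'i}=0$. A second application shows that $G^c_{ji}$ does not depend on $y_{j'}$. By \eqref{e:factor}, neither does $g_{ri}/g_{rj}$. So $y_{j'}-c'$ divides $g_{ri}$ if and only if it divides $g_{rj}$. This proves \eqref{e:nest}.

For each $j$, discard one largest set among the nonempty $X(j,c)$. We show that if two remaining sets $X=X(j,c)$ and $X'=X(j',c')$ intersect, then one strictly contains the other. They have $j\ne j'$. If $j'\notin X$ or $j\notin X'$, then \eqref{e:nest} applies directly.

Otherwise, let $L$ be the set discarded for $j$. We have $j'\notin L$, as $L$ and $X$ are disjoint, and $j\in(L+j)\cap X'$. By \eqref{e:nest}, $L+j\subseteq X'$, so $|X'|>|L|\ge|X|$. By symmetry $|X|>|X'|$, a contradiction.

The remaining nonempty sets are therefore distinct and form a laminar family on $C-r$. There are at most $2|C|$ of them. Summing over the blocks and restoring the discarded sets, at most $2n+|U|$ pairs make some $G_{ri}$ zero. The same bound holds for the functions $G_{ir}$, by transposition. At most $4n+3|U|$ of the $q|U|$ pairs destroy admissibility, and the lemma follows.
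\end{proof}

\subsection{The algorithm and its correctness}
\noindent\textbf{Finding a good point.}
Let $q\ge4$. A nonzero polynomial of degree at most two in each of $n$ variables is nonzero at a uniform point of $\F_q^n$ with probability at least $(1-2/q)^n\ge e^{-4n/q}$. This follows by induction on $n$. Hence $\poly(n)\,e^{4n/q}$ queries decide, with exponentially small error, whether a restriction of $f$ or of $\Delta_{ab}$ is zero.

Use this test to recognize $f=0$, to find the blocks, and to extend the empty assignment for as long as it can be kept admissible. By Lemma~\ref{l:fix}, we stop with $|U|\le4n/(q-3)\le16n/q$. Give the remaining variables uniform values in $\E$. By the Polynomial Identity Lemma, the resulting point $d$ is good with probability at least $0.97$.

If $q\le3$, take $U=[n]$ and a uniform $d\in\E^n$. With probability at least $0.97$, $d$ is a zero of no nonzero polynomial among $f$ and the $\Delta_{ab}$. It then reveals whether $f=0$, and otherwise reveals the blocks and is good.

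\smallskip\noindent\textbf{Learning over $\E$.}
Each point $d+\one_S$ has its coordinates outside $U$ in $\F_q$. So a principal minor of $I+G(d)$ costs $2^{O(n/q)}$ queries. Apply Theorem~\ref{t:rooted} to each block. Lemma~\ref{l:red} then gives an explicit representation of $f$ over $\E$.

\smallskip\noindent\textbf{Returning to $\F_q$.}
Find $d_0\in\F_q^n$ with $f(d_0)\ne0$ by trying all $0/1$ values for the variables in $U$. Let $K_0=I+G(d_0)$, which is an unknown matrix over $\F_q$. Compute the corresponding matrix $K'$ from the explicit representation over $\E$. By Lemma~\ref{l:red}(1), $K'$ is PME to $K_0$.

By Fact~\ref{f:pme}(3,4), each irreducible block of $K'$ is diagonally similar to a matrix over $\F_q$. Choose a spanning arborescence of its digraph, and conjugate by a diagonal matrix so that the entries on the arborescence become $1$. This normal form is the same for diagonally similar matrices, and it is computed by field operations. Its entries therefore lie in $\F_q$.

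The direct sum of the normalized blocks is a matrix over $\F_q$ that is PME to $K_0$. Lemma~\ref{l:red}(3), applied at $d_0$, solves both problems over $\F_q$. The total time is $\poly(n)\,2^{O(n/q)}$.

\subsection{The lower bound}
Let $f_*=y_1\cdots y_n$, and for $c\in\F_q^{n-1}$ let $f_c=f_*+\prod_{i<n}(y_i-c_i)$. These are RODs by \eqref{e:two}. Each is nonzero somewhere on $\{0,1\}^n$, so each has the form $\det(A+Y)$ by Lemma~\ref{l:red}(3).

For a uniform $c$, a fixed point separates $f_c$ from $f_*$ with probability $(1-1/q)^{n-1}$. As in Section~\ref{s:rooted}, an algorithm that makes at most $Q$ queries and succeeds with probability $2/3$ must satisfy $Q(1-1/q)^{n-1}\ge1/3$. Hence $Q\ge\frac13e^{(n-1)/q}$. This completes the proof of Theorem~\ref{t:small}.\qed

\section{Deterministic Learning}\label{s:det}
We have not been able to remove the randomness while keeping polynomial time. The following shows that, over large fields, doing so amounts to a problem in identity testing. A \emph{hitting set} is a set $H\subseteq\F^n$ on which no nonzero $n$-variate ROD vanishes identically.

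\begin{proposition}
The queries that a deterministic algorithm for Problem~\ref{p:rod} makes on the zero polynomial form a hitting set. Conversely, given a hitting set $H$ with $|\F|\ge n^3|H|$, Problems \ref{p:rod} and \ref{p:pmap} can be solved deterministically in time $\poly(n,|H|)$.
\end{proposition}
\begin{proof}
An ROD that vanishes on those queries produces the same output as the zero polynomial, so it is zero.

For the converse, $H$ decides whether $f=0$, so let $f\ne0$. Interpolate a curve of degree less than $|H|$ through $H$. The polynomial $f$ and all nonzero $g_{ab}$ with $a\ne b$ are RODs, so they stay nonzero on the curve. There their product has degree less than $n^3|H|$. Try $n^3|H|$ values of the parameter. Among the points with $f\ne0$, take one that maximizes the number of nonzero values $\Delta_{ab}$. This point reveals the blocks and is good. Now apply Theorem~\ref{t:rooted} and Lemma~\ref{l:red}.
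\end{proof}

The hitting sets of Gurjar and Thierauf \cite{GT20} recover the quasi-polynomial bound of \cite{ACG26}. We know of no explicit hitting set of polynomial size for RODs.

\end{document}
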